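\documentclass[showkeys,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\square$\par\medskip}
\begin{document}

\title{Dynamical systems as universal logic gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical system acts as a logic gate when the inputs are added to a control parameter and the output is read from the attractor. It is proved that the unmodified logistic map, operated in this way just below the birth of its 3-cycle, realizes all $2^{2^m}$ Boolean functions of $m$ inputs, for every $m$. The function is selected by the bias alone. The output is a fixed point or a 2-cycle of the return map to one fixed interval, and is the same for almost every initial state. Any sufficiently weak inputs with distinct subset sums will do. For suitable inputs, $O(2^m)$ bits of precision suffice, which is optimal up to a constant factor. The result is extended to the H\'enon map and to a continuous-time flow.
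\end{abstract}

\keywords{Nonlinear systems, bifurcation, intermittency, logic, computation}
\maketitle

\section{Introduction}

One aim of computing with nonlinear dynamics is to obtain many logic functions from one device. Munakata, Sinha and Ditto did this with thresholded chaotic elements \cite{munakata}. Suneel \cite{suneel} showed that a bifurcation is enough: the inputs and a bias are added to the control parameter, and the output is the type of the attractor. Changing the bias turns AND into OR, or NAND into NOR. Such a gate is a threshold element, so even XOR requires several gates.

Later schemes obtain more functions by reading the state after a prescribed number of iterations. Kia, Lindner and Ditto found that the number of available functions grows exponentially with that number \cite{kia}. Kohar \emph{et al.}\ obtained all functions of $m$ inputs by adding a digital block of AND gates \cite{kohar}. Lindner and Ditto encoded all sixteen two-input functions in one iteration of a unimodal map, with three adjustable parameters \cite{lindner}. In a different model, where inputs are words sought in the kneading sequence, Rojas and Yampolsky proved that the logistic map is Turing complete at exceptional parameters \cite{rojas}.

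This paper shows that a single system, with additive inputs and an output read from a stable attractor, can compute every Boolean function. One bias selects the function, and the precision required has the smallest possible order. One-dimensional maps, two-dimensional maps and flows are treated in turn.

\section{Universal Computation using One-Dimensional Maps}

\subsection{The gate}

Let the inputs $a=(a_1,\dots,a_m)\in\{0,1\}^m$ act on the logistic map through
\begin{equation}
x_{n+1}=\lambda x_n(1-x_n),\qquad \lambda=\lambda'+\delta\,a\cdot w .
\end{equation}
Here $\lambda'$ is the \emph{bias} and $\delta>0$ is the \emph{gain}. The \emph{weights} satisfy $w_i>0$ and $\sum w_i\le1$. Write $N=2^m$.

The interval $J=[0.45,\,0.505]$ serves as a Poincar\'e section. The output is $Y=0$ if the map has an attracting cycle that meets $J$ in exactly one point, and $Y=1$ if it has one that meets $J$ in exactly two points. Thus a fixed point of the return map means false and a 2-cycle means true. If $z_1,z_2,\dots$ are the successive iterates that fall in $J$, the output is detected by the observation function of Ref.~\cite{suneel},
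\begin{equation}
F_j=|z_j-z_{j-1}| .
\end{equation}
A bias \emph{computes} $f:\{0,1\}^m\to\{0,1\}$ \emph{with tolerance} $\rho$ if, for every $a$, the output is $f(a)$ at every $\lambda$ within $\rho$ of $\lambda'+\delta\,a\cdot w$.

\begin{theorem}\label{thm:main}
Let $\lambda_c=1+\sqrt8$. There are absolute constants $c,C,\kappa>0$ such that the following hold for every $m\ge1$.

(a) If the $N$ sums $a\cdot w$ are distinct, there is $\delta_0(w)>0$ such that, for every $\delta\le\delta_0(w)$, every Boolean function $f$ is computed with tolerance $c\,\delta^{3/2}$ by some bias in $[\lambda_c-3\delta,\lambda_c-2\delta]$. For almost every $x_0\in[0,1]$, $F_j$ tends to $0$ if $f(a)=0$ and to a limit at least $\kappa$ if $f(a)=1$.

(b) There are weights for which one can take $\delta_0(w)\ge2^{-C2^m}$.

(c) For any fixed weights, gain and rule assigning an output to $\lambda\in[0,4]$, if all Boolean functions are computed with tolerance $\rho$, then $\rho\le2^{1-2^m}$.
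\end{theorem}

The hypothesis in (a) is necessary, since inputs with equal sums cannot be told apart. By (b) and (c), the best possible tolerance is $2^{-\Theta(2^m)}$. In particular, the bias and the input levels $\delta w_i$ may all be rounded to $O(2^m)$ binary digits.

Part (c) is a count. The $2^N$ open intervals of radius $\rho$ around the biases are disjoint, and taking $a=0$ shows that they lie in $[0,4]$.

For (a) and (b) we use type-I intermittency \cite{pomeau}. At $\lambda=\lambda_c-u$, an orbit spends a time proportional to $u^{-1/2}$ in the bottleneck left by the vanished 3-cycle. The fractional part of this time controls the attractor. Because $u^{-1/2}$ is nonlinear, moving the bias turns the $N$ fractional parts at different rates, and they can be set independently.

\subsection{Passage through the bottleneck}

The following limit is classical in substance \cite{lavaurs,npt,homburg}. We prove the form needed here.

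\begin{lemma}\label{lem:pass}
Let $g$ be $C^4$ near $0$, and let $d(x)=g(x)-x$ satisfy $d(0)=d'(0)=0$ and $d''(0)>0$. For small $\varepsilon>0$ there are $C^1$ functions $\Phi_-$ on $[-\varepsilon,0)$ and $\Phi_+$ on $(0,\varepsilon]$, with positive derivatives and $\Phi_\pm\circ g=\Phi_\pm+1$, that have the following property.

Let $g_k\to g$ in $C^4$. Suppose that $d_k(x)=g_k(x)-x$ has a minimum $\mu_k>0$, at which $d_k''=2\alpha_k$, and put $\tau_k=\pi(\mu_k\alpha_k)^{-1/2}$. If $n_k$ are integers with $n_k-\tau_k\to\sigma$, then
\begin{equation}
g_k^{n_k}\to\Phi_+^{-1}(\Phi_-+\sigma)
\end{equation}
in $C^1$ on each compact subinterval of $(-\varepsilon,0)$ on which $\Phi_-+\sigma<\Phi_+(\varepsilon)$. The intermediate iterates stay in $(-\varepsilon,\varepsilon)$.
\end{lemma}

\begin{proof}
Translate each $g_k$ so that the minimum is at $0$. The translations tend to the identity. Then $d_k$ is comparable to $q_k=\mu_k+\alpha_kx^2$, and $(d_k')^2=O(d_k)$, uniformly in $k$. Let $T_k$ be a primitive of $(1+d_k'/2)/d_k$. For $0\le\xi\le1$ we have $d_k(x+\xi d_k(x))=d_k(x)[1+\xi d_k'(x)+O(d_k(x))]$. It follows that
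\begin{equation}
E_k(x):=T_k(g_kx)-T_k(x)-1=O(d_k(x)),\qquad
e_k(x):=\log\frac{g_k'(x)\,d_k(x)}{d_k(g_kx)}=O(d_k(x)).
\end{equation}
Define $E$ and $e$ likewise for $g$, with primitives $T_\pm$ on the two sides of $0$. Along an orbit, $d_k(x_j)=x_{j+1}-x_j$. So the terms with $|x_j|\le r$ contribute only $O(r+\mu_k)$ to $\sum E_k(x_j)$ and $\sum e_k(x_j)$, and only $O(r)$ to the corresponding sums for $g$. Hence
\[
\Phi_-(x)=T_-(x)+\sum_{j\ge0}E(g^jx),\qquad
\Phi_+(x)=T_+(x)-\sum_{j\ge1}E(g^{-j}x)
\]
converge, and they satisfy $\Phi_\pm\circ g=\Phi_\pm+1$. Their partial sums are $T_\pm(g^{\mp n}x)\pm n$. The derivatives of these converge locally uniformly, giving
\[
\Phi_-'(x)=\frac{\exp\sum_{j\ge0}e(g^jx)}{d(x)}>0,\qquad
\Phi_+'(x)=\frac{\exp\bigl(-\sum_{j\ge1}e(g^{-j}x)\bigr)}{d(x)}>0 .
\]

Next write $d_k=q_k+\gamma_kx^3+O(x^4)$, so that $1/d_k=1/q_k-\gamma_kx^3/q_k^2+O(1)$. The integral of the first term over $[-\varepsilon,\varepsilon]$ is $\tau_k-2/(\alpha_k\varepsilon)+o(1)$. The second term is odd. The bounded remainder converges pointwise off $0$. Therefore $T_k(\varepsilon)-T_k(-\varepsilon)-\tau_k$ has a limit that depends only on $g$. Choose the additive constants in $T_\pm$ so that
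\[
T_k(x')-T_k(x)-\tau_k\to T_+(x')-T_-(x)\qquad(x<0<x').
\]

Take an orbit $x_0,\dots,x_n$ of $g_k$, with $x_0$ and $x_n$ in fixed compact subsets of $[-\varepsilon,0)$ and $(0,\varepsilon]$. Then
\[
T_k(x_n)-T_k(x_0)=n+\sum_{j<n}E_k(x_j),\qquad
(g_k^n)'(x_0)=\frac{d_k(x_n)}{d_k(x_0)}\exp\sum_{j<n}e_k(x_j).
\]
Only boundedly many terms have $|x_j|>r$, and these approach the corresponding terms of the series at $x_0$ and $x_n$. Letting $k\to\infty$ and then $r\to0$ gives, uniformly,
\begin{equation}\label{eq:pass}
\Phi_+(x_n)-\Phi_-(x_0)=n-\tau_k+o(1),\qquad
(g_k^n)'(x_0)=\frac{\Phi_-'(x_0)}{\Phi_+'(x_n)}+o(1).
\end{equation}
First let $n$ be the time at which the orbit passes $\varepsilon/2$. Then Eq.~(\ref{eq:pass}) shows that $n_k-n$ is bounded. The equation $\Phi_+\circ g=\Phi_++1$ now places $x_{n_k}$ in a compact subset of $(0,\varepsilon)$. So Eq.~(\ref{eq:pass}) applies with $n=n_k$, which is the assertion.
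\end{proof}

\subsection{The phase law}

Let $\|\cdot\|$ denote distance to the nearest integer. A system obeys a \emph{phase law} at $\lambda_c$ if there are constants $A,u_0>0$, $\eta\in(0,\frac12)$ and $\sigma_0,\sigma_1$ such that, for $y=0,1$,
\begin{equation}\label{eq:law}
0<u<u_0\ \text{ and }\ \|Au^{-1/2}+\sigma_y\|\le\eta
\quad\Longrightarrow\quad Y=y\ \text{ at }\ \lambda=\lambda_c-u .
\end{equation}

\begin{proposition}\label{prop:logistic}
The logistic map obeys a phase law at $1+\sqrt8$. When Eq.~(\ref{eq:law}) gives $Y=1$, the two points of the cycle in $J$ are at least a fixed distance $\kappa>0$ apart.
\end{proposition}

\begin{proof}
\emph{The saddle-node.} The substitution $X=\lambda(x-\frac12)$ gives the map $P(X)=p-X^2$ with $p=\lambda(\lambda-2)/4$. At $\lambda_c$ we have $p=7/4$ and $dp/d\lambda=\sqrt2$. For the third iterate, $P^3(X)-X=(p-X-X^2)Z$, where
\[
Z=X^6-X^5+(1-3p)X^4+(2p-1)X^3+(3p^2-3p+1)X^2-(1-p)^2X+1-p+2p^2-p^3 .
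\]
At $p=7/4$,
\[
Z=Q^2,\qquad Q=X^3-\tfrac12X^2-\tfrac94X+\tfrac18,\qquad
\partial_pZ=-3X^4+2X^3+\tfrac{15}2X^2-\tfrac32X-\tfrac{51}{16}.
\]
On $[-0.1,0.9]$ we have $Q'<0$ and $7/4-X-X^2>0$. Also $Q(0.05)>0>Q(0.06)$. So $g=P^3|_{p=7/4}$ satisfies $g(X)>X$ on this interval, except for one quadratic tangency at a point $X_*\in(0.05,0.06)$. Since $\partial_pZ(X_*)<0$, the product $\mu\alpha$ in Lemma~\ref{lem:pass} is a smooth function of $u$ with a simple zero at $u=0$, and it is positive for $u>0$. Hence, for some $A>0$,
\begin{equation}\label{eq:tau}
\tau=Au^{-1/2}+O(u^{1/2}).
\end{equation}

\emph{The limiting return map.} In this step $p=7/4$. The map $g$ is even, and $g'=-8XP(X)P^2(X)$ is positive on $(0,X_2)$, where $X_2=(p-\sqrt p)^{1/2}<0.9$. Moreover $g(0)=7/256$ and $g(X_2)=7/4$. Thus every orbit in $B=(-X_*,X_*)$ increases to $X_*$.

Apply Lemma~\ref{lem:pass} at $X_*$. Extend $\Phi_-$ to $B$ by $\Phi(X)=\Phi_-(g^jX)-j$, with $j$ large. Then $\Phi$ is even and $C^1$, $\Phi'(0)=0$, and $\Phi\to+\infty$ at both ends of $B$. Extend $\Psi=\Phi_+^{-1}$ by $\Psi(s+1)=g(\Psi(s))$. It restricts to an increasing diffeomorphism from a half-line onto $(X_*,7/4)$.

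The map $P^2$ has positive derivative on $(0,0.9]$, with $P^2(X_*)<-1$ and $P^2(0.9)>0.8$. So $\Theta=P^2\circ\Psi$ restricts to an increasing diffeomorphism from a bounded interval $I$ onto $B$, with $\Psi(I)\subset(X_*,0.9)$. Put
\begin{equation}\label{eq:R}
R_\sigma(X)=\Theta(\Phi(X)+\sigma)\qquad\text{where }\Phi(X)+\sigma\in I .
\end{equation}

\emph{A fixed point and a 2-cycle.} For $\sigma_0=\Theta^{-1}(0)-\Phi(0)$, the point $0$ is a fixed point of $R_{\sigma_0}$. To find a 2-cycle, consider
\[
\Delta(X)=\Phi(X)-\Phi(0)+\Theta^{-1}(X)-\Theta^{-1}(0).
\]
We have $\Delta(0)=0$ and $\Delta'(0)>0$, while $\Delta\to+\infty$ as $X\downarrow-X_*$. Hence $\Delta(X_1)=0$ for some $X_1\in(-X_*,0)$. For $\sigma_1=\Theta^{-1}(X_1)-\Phi(0)$, the map $R_{\sigma_1}$ interchanges $0$ and $X_1$. Both cycles have multiplier zero, because $\Phi'(0)=0$.

\emph{Persistence.} Suppose that $u_k\downarrow0$ and $n_k-Au_k^{-1/2}\to\sigma_y$. Let $P_k$ be the corresponding maps and $g_k=P_k^3$. Write $g_k^{n_k}=g_k^j\circ g_k^{n_k-2j}\circ g_k^j$ with $j$ large and fixed. Lemma~\ref{lem:pass} and Eq.~(\ref{eq:tau}) give $P_k^{3n_k+2}\to R_{\sigma_y}$ in $C^1$ near the cycle just found. For large $k$, therefore, $P_k^{3n_k+2}$ has a nearby attracting fixed point ($y=0$) or 2-cycle ($y=1$).

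The same decomposition shows that, for $X$ on this cycle, $g_k^i(X)\in(0.02,0.9)$ for $1\le i\le n_k$. Consequently
\begin{equation}\label{eq:avoid}
P_k(g_k^iX)>0.9\quad(0\le i\le n_k),\qquad |P_k^2(g_k^iX)|>0.9\quad(0\le i<n_k).
\end{equation}
The second inequality holds because $[P_k^2(g_k^iX)]^2=p_k-g_k^{i+1}(X)$. In the coordinate $X$, the section $J$ contains $[-0.1,0.01]$ and lies in $(-0.2,0.02)$. So no intermediate iterate falls in $J$, and the output is $y$. For $y=1$, the distance between the two points in the coordinate $x$ tends to $|X_1|/\lambda_c$, which exceeds $\kappa:=|X_1|/4$.

If no pair $\eta,u_0$ satisfied the proposition, there would be a sequence of the above kind along which these conclusions fail. This is a contradiction.
\end{proof}

When the logistic map has an attracting cycle, that cycle is unique and attracts almost every point of $[0,1]$ \cite{singer,guckenheimer,demelo}. Our cycles avoid the endpoints of $J$, so the statements about $F_j$ in Theorem~\ref{thm:main} follow once the outputs are correct.

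\subsection{Choice of the weights and the bias}

From here on only Eq.~(\ref{eq:law}) is used. The first step is a quantitative form of Kronecker's theorem, proved by the usual Fourier method (compare Ref.~\cite{gonek}). For $1\le n\le N$ and a constant $K\ge1$, let
\[
\mathcal H_n=\Bigl\{h\in\mathbb Z^n\setminus\{0\}:\ \sum_j|h_j|^{1/2}\le KN\Bigr\}.
\]
With $s=n/N$, we have $\sum_{l\in\mathbb Z}e^{-s|l|^{1/2}}\le1+4/s^2\le5/s^2$. Hence
\begin{equation}\label{eq:count}
|\mathcal H_n|\le e^{sKN}(5/s^2)^n=\bigl(5e^KN^2/n^2\bigr)^n .
\end{equation}

\begin{lemma}\label{lem:kron}
There are $K,D\ge1$, depending only on $\eta$, with the following property. If $\omega\in\mathbb R^N$ and $|h\cdot\omega|\ge b>0$ for all $h\in\mathcal H_N$, then for every $\zeta\in\mathbb R^N$ some $s\in[0,D^N/b]$ satisfies $\|s\omega_j-\zeta_j\|\le\eta/4$ for all $j$.
\end{lemma}

\begin{proof}
Let $\chi$ be the density modulo $1$ of $\sum_{i\ge1}\gamma i^{-3/2}U_i$, where $\gamma=\eta/12$ and the $U_i$ are independent and uniform on $[-1,1]$. It is supported in $\|x\|\le\eta/4$. Its Fourier coefficient $\hat\chi(l)$ is a product of sinc factors. Those with $i^{3/2}\le\gamma|l|$ have modulus at most $1/(2\pi)$, so $|\hat\chi(l)|\le(2\pi)^{-\lfloor(\gamma|l|)^{2/3}\rfloor}$. Thus $D=\sum_l|\hat\chi(l)|e^{|l|^{1/2}}$ is finite. Put $K=\log(4D)$.

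Expand $\prod_j\chi(s\omega_j-\zeta_j)$ in its Fourier series and average over $0\le s\le S=D^N/b$. The term $h=0$ contributes $1$. The terms in $\mathcal H_N$ contribute at most $D^N/(\pi Sb)=1/\pi$ in modulus. The others contribute at most $e^{-KN}D^N\le1/4$. The average is positive, so the product is nonzero for some $s$.
\end{proof}

Fix this $K$, and put $\varphi(t)=(3-t)^{-1/2}$. For $k\ge1$,
\begin{equation}\label{eq:phi}
0<\varphi^{(k)}(t)\le k!\quad(0\le t\le2),\qquad \varphi^{(k)}(0)\ge3^{-k-2}.
\end{equation}
The frequencies will be the $N$ numbers $\varphi'(a\cdot w)$. The next lemma separates their integer combinations from zero, although only $m$ weights are available to do so.

\begin{lemma}\label{lem:weights}
There is $C_1$, depending only on $K$, such that for every $m$ some weights $w_i>0$ with $\sum w_i\le1$ satisfy
\begin{equation}
\Bigl|\sum_{a\in\{0,1\}^m}h_a\,\varphi'(a\cdot w)\Bigr|\ge e^{-C_1N}\qquad\text{for all }h\in\mathcal H_N .
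\end{equation}
\end{lemma}

\begin{proof}
We choose the weights one at a time. Given $w_1,\dots,w_i$ and $h\in\mathcal H_{2^i}$, indexed by $\{0,1\}^i$, put
\[
L_{h,k}(t)=\frac1M\sum_{a\in\{0,1\}^i}h_a\,\varphi^{(k)}(t+a\cdot w),\qquad M=(KN)^2(m+3)!\,.
\]
Then $L_{h,k}'=L_{h,k+1}$. By Eq.~(\ref{eq:phi}), $|L_{h,k}|\le1$ on $[0,1]$ for $k\le m+3$, as long as the weights sum to at most $1$. The inductive claim is
\begin{equation}\label{eq:ind}
|L_{h,k}(0)|\ge\epsilon_i\qquad(h\in\mathcal H_{2^i},\ 1\le k\le m-i+1),
\end{equation}
for a decreasing sequence $\epsilon_i$. It holds for $i=0$ with $\epsilon_0=3^{-m-3}/M$.

Assume Eq.~(\ref{eq:ind}) for some $i<m$. We seek $w_{i+1}$ in $(0,W]$, where $W=\epsilon_i^{1/2}/2$. Since $W\le1/m$, the weights will sum to at most $1$. Let $1\le k\le m-i$, and split $h\in\mathcal H_{2^{i+1}}$ as $(h',h'')$ according to the value of $a_{i+1}$. The quantity to be bounded below is $|G(w_{i+1})|$, where
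\[
G(t)=L_{h',k}(0)+L_{h'',k}(t).
\]
If $h''=0$, then $|G|\ge\epsilon_i$ everywhere. Otherwise $h''\in\mathcal H_{2^i}$, so $|G'(0)|\ge\epsilon_i=4W^2$ and $|G'''|\le1$. For $0<\nu\le1$, consider the set of $t\in[0,W]$ with $|G(t)|<\nu^2W^3$. There are two cases.

If $|G''(0)|\le2W$, then $|G'|\ge4W^2-2W^2-W^2/2\ge W^2$ on $[0,W]$. The set has length at most $2\nu^2W$.

If $|G''(0)|>2W$, then $|G''|\ge W$ on $[0,W]$, and the set consists of at most two intervals. On one of length $\ell$, the second difference at the endpoints and midpoint gives $W\ell^2/4\le4\nu^2W^3$. The total length is at most $8\nu W$.

Take $\nu=1/(16m|\mathcal H_{2^{i+1}}|)$. The union of these sets over all $(h,k)$ then has length at most $W/2$. Choose $w_{i+1}>0$ outside it. This proves Eq.~(\ref{eq:ind}) for $i+1$, with
\begin{equation}\label{eq:rec}
\epsilon_{i+1}=\nu^2W^3=\frac{\epsilon_i^{3/2}}{2^{11}m^2|\mathcal H_{2^{i+1}}|^2}.
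\end{equation}
Solving the recursion and using Eq.~(\ref{eq:count}),
\[
\log\frac1{\epsilon_m}\le\Bigl(\frac32\Bigr)^m\Bigl[\log\frac1{\epsilon_0}+2\log(2^{11}m^2)\Bigr]
+2N\sum_{r\ge0}\Bigl(\frac34\Bigr)^r\bigl(K+\log5+r\log4\bigr).
\]
The bracket is $O(m\log(m+1))$ and the series converges, so the right side is $O(N)$. Equation~(\ref{eq:ind}) with $i=m$ and $k=1$ completes the proof.
\end{proof}

The optimal order comes from the exponent $3/2$ in Eq.~(\ref{eq:rec}). Taking $w_{i+1}$ small enough to linearize $G$ would give the exponent $2$ and lose a power of $m$.

\begin{proposition}\label{prop:general}
For any system that obeys a phase law, the assertions about biases, gains and tolerances in Theorem~\ref{thm:main}(a) and (b) hold. The constants $c$ and $C$ depend only on $A$, $\eta$ and $u_0$.
\end{proposition}

\begin{proof}
We first find $t_0\in[0,\frac12]$ and $b\in(0,1]$ such that the numbers $\omega_a=\varphi'(t_0+a\cdot w)$ satisfy the hypothesis of Lemma~\ref{lem:kron}. For the weights of Lemma~\ref{lem:weights}, take $t_0=0$ and $b=e^{-C_1N}$. For arbitrary weights with distinct sums, fix $h\ne0$ and let $v$ be the largest $a\cdot w$ with $h_a\ne0$. The function $\sum_ah_a\varphi'(t+a\cdot w)$ is analytic for $t<3-v$ and unbounded as $t\uparrow3-v$. So it has finitely many zeros in $[0,\frac12]$. As $\mathcal H_N$ is finite, suitable $t_0$ and $b$ exist.

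Put
\begin{equation}\label{eq:delta}
S=D^N/b,\qquad \delta_0=\min\Bigl\{\frac{u_0}4,\ \Bigl(\frac{A\eta}{4S^2}\Bigr)^2\Bigr\}.
\end{equation}
For $\delta\le\delta_0$, the number $\Lambda=A\delta^{-1/2}$ is at least $4S^2/\eta$. For $0\le s\le S$, use the bias
\begin{equation}
\lambda'=\lambda_c-\delta(3-t_0-s/\Lambda)\in[\lambda_c-3\delta,\lambda_c-2\delta].
\end{equation}
At input $a$, the distance to $\lambda_c$ is $u_a=\delta(3-t_0-s/\Lambda-a\cdot w)\in[\delta,3\delta]$. Taylor's formula and $\varphi''\le2$ give
\[
\bigl|Au_a^{-1/2}-\Lambda\varphi(t_0+a\cdot w)-s\omega_a\bigr|\le S^2/\Lambda\le\eta/4 .
\]
Given $f$, choose $s$ by Lemma~\ref{lem:kron} with $\zeta_a=-\sigma_{f(a)}-\Lambda\varphi(t_0+a\cdot w)$. Then $\|Au_a^{-1/2}+\sigma_{f(a)}\|\le\eta/2$ for every $a$.

Finally let $\rho=\eta\delta^{3/2}/(3A)$, so that $\rho\le\delta/2$. Changing $u_a$ by at most $\rho$ keeps it in $(0,u_0)$ and changes $Au_a^{-1/2}$ by at most $\sqrt2A\delta^{-3/2}\rho<\eta/2$. By Eq.~(\ref{eq:law}), the output remains $f(a)$. This proves (a) with $c=\eta/(3A)$. Part (b) follows from Eq.~(\ref{eq:delta}) with $b=e^{-C_1N}$.
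\end{proof}

Propositions~\ref{prop:logistic} and \ref{prop:general} complete the proof of Theorem~\ref{thm:main}.

\section{Universal Computation using Two-Dimensional Maps}

The construction also works for invertible maps. Our example is the H\'enon map $H$,
\begin{equation}
X_{n+1}=p-X_n^2+\beta V_n,\qquad V_{n+1}=X_n .
\end{equation}
The bias and inputs are added in the control parameter $p$, and $\beta$ is held fixed. The section is the strip $-0.1\le X\le0.01$. Again $Y=0$ or $Y=1$ according as the attracting cycle reached meets the section in one point or two.

\begin{theorem}\label{thm:henon}
There are $\beta_0,r>0$ such that, for each $|\beta|<\beta_0$, the H\'enon map obeys a phase law at some $p_c(\beta)$, for all initial states with $|X_0|\le r$ and $|V_0|\le2$. It therefore computes every Boolean function of $m$ inputs by a change of bias, and suitable weights give tolerance $2^{-O(2^m)}$.
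\end{theorem}

\begin{proof}
At $(p,\beta)=(7/4,0)$, the map $H^3$ has the fixed point $(X_*,P^2(X_*))$, with multipliers $1$ and $0$. The center manifold theorem with parameters, which does not require invertibility \cite{marsden}, gives a locally invariant $C^6$ graph $V=\Gamma(X,p,\beta)$. In the coordinates $X$ and $v=V-\Gamma$,
\[
H^3(X,v)=\bigl(g_{p,\beta}(X)+vU_1,\ vU_2\bigr),
\]
where $U_1,U_2$ are $C^5$ functions of $(X,v,p,\beta)$. At $\beta=0$ the map does not depend on $V$. Hence $g_{p,0}=P^3$, and $U_1,U_2=O(\beta)$ in $C^1$.

By the implicit function theorem, the minimum of $g_{p,\beta}(X)-X$ has a simple zero along a curve $p=p_c(\beta)$ with $p_c(0)=7/4$. For $p=p_c(\beta)-u$ we get $\tau=A(\beta)u^{-1/2}+O(u^{1/2})$, uniformly in small $\beta$.

We next compare orbits of $H^3$ with those of $g=g_{p,\beta}$. Extend $g$ to a diffeomorphism of $\mathbb R$ such that $g$ and $g^{-1}$ have uniformly bounded first and second derivatives. Cut off $U_1$ and $U_2$ away from the fixed point. Regard an orbit $(X_j,v_j)$ as a function of its initial point. By the chain rule there is a constant $C_2$ such that:
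\begin{itemize}
\item the derivative of $X_j$ is at most $C_2^j$;
\item the $C^1$ norm of $v_j$ is at most $(C_2|\beta|)^j$ for $j\ge1$;
\item the first two derivatives of $g^{-j}$ are at most $C_2^j$.
\end{itemize}
Since $X_{j+1}=g(X_j)+v_jU_1$, the difference $g^{-j-1}(X_{j+1})-g^{-j}(X_j)$ has $C^1$ norm at most $(C_3|\beta|)^{j+1}$, for another constant $C_3$. Summing over $j$ gives
\begin{equation}\label{eq:shadow}
X_n=g^n\bigl(X_0+O(\beta)\bigr),\qquad v_n=O(\beta),
\end{equation}
where the error terms are bounded in $C^1$ uniformly in $n\ge1$.

Now let $\beta_k\to0$, $u_k\downarrow0$ and $n_k-A(\beta_k)u_k^{-1/2}\to\sigma_y$. Lemma~\ref{lem:pass} applies to the maps $g_{p_k,\beta_k}$. Together with Eq.~(\ref{eq:shadow}), it shows that the passage stays where the map was not modified. Adding a fixed number of steps before and after the passage, as in Proposition~\ref{prop:logistic}, we obtain
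\[
H^{3n_k+2}(X,V)\to\bigl(R_{\sigma_y}(X),\ P(\Psi(\Phi(X)+\sigma_y))\bigr).
\]
The convergence is in $C^1$, for $|V|\le2$ and $X$ near the cycle of $R_{\sigma_y}$.

The limit depends only on $X$. It has a fixed point ($y=0$) or a 2-cycle ($y=1$) with both multipliers zero, which attracts a rectangle $|X|\le r$, $|V|\le2$. The cycle and its attraction of this compact rectangle persist for large $k$. The bounds on the intermediate iterates, including Eq.~(\ref{eq:avoid}), hold up to $o(1)$, so those iterates miss the strip. The output is therefore $y$. Arguing by contradiction as before gives $\beta_0$, $\eta$ and $u_0$, and Proposition~\ref{prop:general} applies.
\end{proof}

\section{Universal Computation using Flows}

Chaos is not needed for a phase law. Consider the flow on the torus
\begin{equation}\label{eq:flow}
\dot\theta=1-\upsilon\cos\theta,\qquad \dot\psi=1-\varepsilon(1-\cos\theta)\sin\psi ,
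\end{equation}
with control parameter $\upsilon$. The first equation has a saddle-node on an invariant circle at $\upsilon=1$, as in models of parabolic bursting \cite{ermentrout}. Let $Y$ be the parity of the number of points in which the stable limit cycle meets the section $\psi=0$.

\begin{theorem}\label{thm:flow}
For each sufficiently small $\varepsilon>0$, Eq.~(\ref{eq:flow}) obeys a phase law at $\upsilon=1$. The limit cycle that gives the output attracts every orbit except one. The flow therefore computes every Boolean function of $m$ inputs by a change of bias, and suitable weights give tolerance $2^{-O(2^m)}$.
\end{theorem}

\begin{proof}
For $\upsilon=1-u$, the angle $\theta$ has period
\[
T=2\pi(1-\upsilon^2)^{-1/2}=\pi\sqrt2\,u^{-1/2}+O(u^{1/2}).
\]
Take $\theta(0)=\pi$. Put $b_u(t)=1-\cos\theta(t)$ for $|t|\le T/2$, and $b_u(t)=0$ otherwise. As $u\to0$, $b_u\to2/(1+t^2)$ pointwise, and $\int b_u=(2\pi-uT)/\upsilon\to2\pi$. The functions are nonnegative and the limit has integral $2\pi$, so the convergence holds in $L^1$.

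The variable $\xi=\psi-t$ satisfies $\dot\xi=-\varepsilon b_u(t)\sin(\xi+t)$ for $|t|\le T/2$. Also $\int2(1+t^2)^{-1}\sin(\xi+t)\,dt=(2\pi/e)\sin\xi$. Hence the return map to $\theta=0$, in the coordinate $\xi=\psi+T/2$, is
\[
\xi\mapsto\xi+T-\varepsilon\bigl[(2\pi/e)\sin\xi+r_u(\xi)\bigr],
\]
where $r_u$ is $O(\varepsilon)+o(1)$ in $C^1$. Fix $\varepsilon<1/2$ so small that $|r_u|,|r_u'|\le0.1$ for all small $u$.

Suppose that $|T-2\pi k|\le\varepsilon$ for an integer $k$. Since $2\pi/e>2.3$, a fixed point modulo $2\pi$ must have $|\sin\xi|<1/2$. On each of the two arcs where this holds, the bracket is strictly monotone and passes through all of $[-1,1]$. So there are exactly two fixed points, one attracting and one repelling. The attracting one gives a limit cycle that attracts every orbit except the repelling cycle.

Along this limit cycle $\psi$ advances by $2\pi k$, and $\dot\psi>0$. The cycle therefore meets $\psi=0$ in exactly $k$ points. Equation~(\ref{eq:law}) follows with $A=\sqrt2/4$, $\sigma_y=y/2$ and $\eta=\varepsilon/(8\pi)$, and Proposition~\ref{prop:general} applies.
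\end{proof}

Table~\ref{tab:gates} collects the three gates.

\begin{table}[ht]
\caption{Three universal gates. In each, the bias alone selects any of the $2^{2^m}$ Boolean functions.}
\label{tab:gates}
\begin{ruledtabular}
\begin{tabular}{lllll}
System & Critical value & $Y=0$ & $Y=1$ & Initial states\\ \hline
Logistic map & $\lambda=1+\sqrt8$ & one point on section & two points & almost all\\
H\'enon map & $p=p_c(\beta)$ & one point on section & two points & a fixed rectangle\\
Flow (\ref{eq:flow}) & $\upsilon=1$ & even number of points & odd number & all but one orbit
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Concluding Remarks}

If the output changes at only $q$ values of the control parameter, a sweep of the bias yields at most $q2^m+1$ functions. This is why the gates of Ref.~\cite{suneel}, which have $q=1$, must be interconnected to give general functions. The present gates keep the same additive inputs and single bias, but use the infinitely many windows that accumulate at one saddle-node. They need no digital logic at the input, as used in Ref.~\cite{kohar}. The input weights are not retuned for each function, as they are in Ref.~\cite{lindner}.

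Two ingredients have precedents. Periodic windows are known to occupy a set of positive density near a saddle-node \cite{diaz,homburg}. Kronecker's theorem has been used to store tables in the weights of fixed-size neural networks \cite{yarotsky,zhang}, and networks with a purpose-built activation function attain the optimal number of bits \cite{cheng}. What is new here is the simultaneous control of all $2^m$ attractors of a given system by one bias, together with the optimal precision provided by Lemma~\ref{lem:weights}.

The optimality concerns precision only. One return to the section takes on the order of $\delta^{-1/2}$ iterations, which is exponential in $2^m$ at the gain of Theorem~\ref{thm:main}(b). The tolerance covers static errors in the bias and the inputs. The weights of Lemma~\ref{lem:weights} are shown to exist rather than given by a formula, and the constants have not been evaluated. Whether a gate of this kind can also settle in a time polynomial in $2^m$ is left open.

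\end{document}
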